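\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\bn}{\boldsymbol{\nu}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Run}{\operatorname{Run}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\wt}{\operatorname{wt}}

\title{A Schur expansion for the Delta Conjecture at all shapes not containing $(3,3,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Delta Conjecture, Macdonald polynomials, LLT polynomials}
\subjclass[2020]{Primary: 05E05; Secondary: 05E10}

\begin{document}

\begin{abstract}
The Delta Conjecture of Haglund, Remmel and Wilson, now a theorem, expands $\Delta'_{e_{k-1}}e_n$ into monomials. Its Schur expansion is known combinatorially when $q=0$ or $t=0$. We keep both parameters and give a cancellation-free combinatorial rule for the coefficient of $s_\lambda$ whenever $\lambda$ does not contain $(3,3,2)$. The rule applies to every LLT polynomial. It therefore also gives the $q,t$-Kostka polynomials $\widetilde K_{\lambda,\mu}(q,t)$ for these $\lambda$ and all $\mu$.
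\end{abstract}

\maketitle

\section{Introduction}

Write $\widetilde H_\mu(X;q,t)=\sum_\lambda \widetilde K_{\lambda,\mu}(q,t)s_\lambda(X)$ for the modified Macdonald polynomial, and put $B_\mu=\sum q^{i}t^{j}$, summed over the coarms $i$ and colegs $j$ of the cells of $\mu$. The operator $\Delta'_f$ multiplies $\widetilde H_\mu$ by $f[B_\mu-1]$. The rise version of the Delta Conjecture \cite{HRW} states that, for $1\le k\le n$,
\begin{equation}\label{delta}
\Delta'_{e_{k-1}}e_n=\sum_{\pi}\sum_{S}t^{\operatorname{area}(\pi)-\sum_{i\in S}a_i}\sum_{\sigma}q^{\operatorname{dinv}(\sigma)}x^\sigma .
\end{equation}
Here $\pi$ is a Dyck path with area sequence $a_1,\dots,a_n$, the set $S$ is an $(n-k)$-subset of $\{i: a_i>a_{i-1}\}$, and $\sigma$ is a word parking function on $\pi$.

Garsia, Haglund, Remmel and Yoo \cite{GHRY} proved \eqref{delta} at $q=0$. They used the Hall--Littlewood expansion of \cite{HRS}, so through the charge statistic of \cite{LS} their theorem gives every Schur coefficient at $q=0$. The full identity was later proved by D'Adderio and Mellit \cite{DM} and by Blasiak, Haiman, Morse, Pun and Seelinger \cite{BHMPS}. A proof of the valley version appears in \cite{BGLQZ}. These results do not give a rule for the Schur coefficients with both parameters present. For $k=n$ those coefficients are the bigraded multiplicities of the irreducible representations in the diagonal harmonics \cite{Hai}.

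This problem, and the older problem of finding a combinatorial formula for $\widetilde K_{\lambda,\mu}(q,t)$, both reduce to the Schur expansion of the polynomials $G_{\bn}(X;q)$ of Lascoux, Leclerc and Thibon \cite{LLT}, indexed by tuples $\bn$ of skew shapes. Grojnowski and Haiman \cite{GH} proved that these are Schur positive, using Kazhdan--Lusztig theory. Combinatorial rules for $\langle G_{\bn},s_\lambda\rangle$ are known in two kinds of special case.

One kind restricts $\bn$: to two shapes \cite{CL}, to three shapes \cite{Bla}, or to tuples attached to special graphs \cite{HNY,Tom}. The other kind allows every $\bn$ and restricts $\lambda$, which is what the Delta Conjecture needs. Hooks can be read from the quasisymmetric expansion. The noncommutative Schur functions of Lam \cite{Lam} and of Blasiak and Fomin \cite{BF} reach some further shapes, which are close to hooks or have two columns.

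In this article we give a rule for every $\bn$ and every $\lambda$ that does not contain $(3,3,2)$. These are the partitions of the two forms
\[
(a,b,1^c)\qquad\text{and}\qquad (a,2^b,1^c).
\]
They include all hooks, all shapes with two rows or two columns, and all partitions of $n\le7$. We know of no earlier rule for either three-parameter family. The rule is a sum $\Run_\lambda(\bn;q)$ of powers of $q$, taken over the runs of an explicit procedure with two-way choices. Theorem \ref{main} states that $\langle G_{\bn},s_\lambda\rangle=\Run_\lambda(\bn;q)$, and it gives the resulting formulas for $\langle\Delta'_{e_{k-1}}e_n,s_\lambda\rangle$ and $\widetilde K_{\lambda,\mu}(q,t)$. We do not obtain a rule for $\lambda\supseteq(3,3,2)$.

The method is elementary. We evaluate $G_{\bn}$ on an alphabet with two ordinary letters and one negative letter. The rows of $\bn$ then become chords with integer endpoints, and two crossing chords can be resolved by a Ptolemy relation with positive coefficients. We resolve the crossings in an order which keeps the Berele--Regev factor \cite{BR} visible in every term, so that it can be divided out without introducing signs.

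Some ingredients have known antecedents. The exchange relation is modelled on the quantum skein relation on a disk \cite{Mul}, and on the decomposition of products of strings for quantum affine $\mathfrak{sl}_2$ \cite{CP}. Rotating a tuple and commuting its rows are standard operations on LLT polynomials; see \cite{Tom}. Reducing a graded $\mathfrak{sl}_2$-character by repeated two-term relations goes back at least to \cite{CV}.

\section{Preliminaries}

We follow \cite{Mac} for symmetric functions. The symbol $\chi(\mathcal A)$ is $1$ if the statement $\mathcal A$ is true and $0$ otherwise. Skew shapes are drawn in English notation. The content $c(u)$ of a cell is its column index minus its row index.

Let $\bn=(\nu^{(1)},\nu^{(2)},\dots)$ be a finite tuple of skew shapes with $n$ cells in all. An ordered pair of cells $u\in\nu^{(i)}$, $v\in\nu^{(j)}$ is \emph{attacking} if
\[
i<j\text{ and }c(v)=c(u),\qquad\text{or}\qquad i>j\text{ and }c(v)=c(u)+1 .
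\]
In a tuple $T$ of semistandard tableaux of shape $\bn$, an attacking pair is an \emph{inversion} if $T(u)>T(v)$. The LLT polynomial $G_{\bn}(X;q)=\sum_Tq^{\inv(T)}x^T$ is a symmetric function \cite{LLT,HHL}.

For a symmetric function $f$, let $f^\sharp$ be its image under $p_j\mapsto x^j+x^{-j}-(-y)^j$. In plethystic notation $f^\sharp=f[x+x^{-1}-\epsilon y]$. Put
\[
U_l=x^l+x^{l-2}+\cdots+x^{-l},\qquad U_{-1}=0,\qquad R_l=U_l+yU_{l-1},\qquad P=(x+y)(x^{-1}+y).
\]
By the Clebsch--Gordan rule, the coefficient of $U_d$ in $U_{l_1}\cdots U_{l_r}$ counts the sequences $0=d_0,d_1,\dots,d_r=d$ with
\begin{equation}\label{cg}
d_i\in\{|d_{i-1}-l_i|,\ |d_{i-1}-l_i|+2,\ \dots,\ d_{i-1}+l_i\}.
\end{equation}

A \emph{signed tableau} has entries $1<\bar1<2$ and increases weakly along rows and down columns. It has no two $\bar 1$'s in a row, and no two $1$'s or two $2$'s in a column. An attacking pair is now an inversion if $T(u)>T(v)$ or $T(u)=T(v)=\bar1$. Equivalently,
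\begin{equation}\label{invcond}
T(u)\in\{\bar1,2\}\quad\text{and}\quad T(v)\in\{1,\bar1\}.
\end{equation}

We need four known facts.

\begin{lem}\cite[Sections 4 and 10]{HHL}\label{super}
We have $G_{\bn}^\sharp=\sum_T q^{\inv(T)}x^{\#1-\#2}y^{\#\bar1}$, summed over the tuples of signed tableaux of shape $\bn$.
\end{lem}

\begin{lem}\cite[Section 10]{HHL}\label{conj}
Let $\bn'$ be obtained by transposing every shape and reversing the tuple, and let $I(\bn)$ be the number of attacking pairs. Then $\omega G_{\bn}(X;q)=q^{I(\bn)}G_{\bn'}(X;q^{-1})$.
\end{lem}

\begin{lem}\label{hook}
We have $s_\lambda^\sharp=0$ if $\lambda_3\ge2$. Moreover
\[
s_{(n)}^\sharp=R_n,\qquad s_{(\lambda_1,\lambda_2,1^r)}^\sharp=P\,y^rU_{\lambda_1-\lambda_2}\quad(\lambda_2\ge1).
\]
The functions $R_l$ and $Py^rU_d$, for $l,r,d\ge0$, are linearly independent.
\end{lem}

\begin{proof}
The evaluations are the vanishing and factorization theorems for hook Schur functions \cite{BR}. At $y=-x$ we have $P=0$ and $R_l=x^{-l}$, so no $R_l$ occurs in a linear relation. The functions $y^rU_d$ are independent.
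\end{proof}

For a Dyck path $\pi$, let $\bn(\pi)$ have one column for each maximal run of North steps, listed from the last run to the first. The North step in row $i$ gives a cell of content $-a_i$.

Next draw $\mu$ with its longest row at the bottom, and let $D$ be a set of cells outside that row. Let $\bn(\mu,D)$ have one ribbon for each column of $\mu$, listed from left to right. A cell $u$ in row $i$ of $\mu$ gives a cell of content $-i$. For $i>1$, this cell is placed directly below the cell of content $-i+1$ in its ribbon if $u\in D$, and directly to the left of it otherwise.

\begin{lem}\cite{HHLRU,HHL}\label{llt}
The innermost sum in \eqref{delta} is $G_{\bn(\pi)}(X;q)$. With $a(u)$ and $l(u)$ denoting arm and leg,
\[
\widetilde H_\mu(X;q,t)=\sum_D\Big(\prod_{u\in D}q^{-a(u)}t^{l(u)+1}\Big)G_{\bn(\mu,D)}(X;q).
\]
\end{lem}

\section{Schur expansion of $G_{\bn}$ when $\lambda\not\supseteq(3,3,2)$}\label{rule}

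A \emph{chord} is a pair of integers $C=(\alpha,\beta)$ with $\alpha<\beta$. We put $C+2=(\alpha+2,\beta+2)$ and $\ell(C)=\lfloor(\beta-\alpha-1)/2\rfloor$. The \emph{excess} $\ex(C)$ is the number of odd endpoints of $C$ minus one. There are four types of chord:
\[
\begin{array}{c|cccc}
 &\text{flat}&\text{rising}&\text{falling}&\text{dual}\\ \hline
(\alpha,\beta)&(\text{odd},\text{even})&(\text{odd},\text{odd})&(\text{even},\text{even})&(\text{even},\text{odd})\\
\ex&0&1&-1&0
\end{array}
\]
In a list of chords $C_i=(\alpha_i,\beta_i)$, the \emph{level} of $C_i$ is
\[
h_i=\sum_{j<i}\ex(C_j)-\chi(\alpha_i\text{ even}).
\]

Number the nonempty rows of a skew shape from the bottom up. If row $i$ has the contents $p_i\le c<p_i'$, put $\sigma_i=2p_i-1$ and $\tau_i=2p_i'$. Attach to row $i$ the pair
\begin{equation}\label{chords}
\big(\max(\sigma_i,\tau_{i-1}),\ \min(\tau_i,\sigma_{i+1})\big),
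\end{equation}
omitting any undefined term. Let $\bC(\bn)$ be the list of these pairs for $\nu^{(1)}$, followed by those for $\nu^{(2)}$, and so on. If some pair is not a chord, call $\bn$ \emph{degenerate}; it will have no runs.

Otherwise define a filling $T_0$ as follows. A cell with no cell directly above it receives $1$. In each row the leftmost remaining cell receives $\bar1$, and the others receive $2$. Put $\iota(\bn)=\inv(T_0)$.

A \emph{run} of $\bn$ starts with the list $\bC(\bn)$ of \emph{active} chords and an empty list of \emph{parked} chords. It repeats the following three steps until no chord is active.
\begin{enumerate}
\item[(R1)] Let the active list be $C_1,\dots,C_k$, and choose $i$ so that $(\lceil\beta_i/2\rceil,i)$ is lexicographically least. Replace the list by
\[
C_{i+1}+2,\ \dots,\ C_k+2,\ C_1,\ \dots,\ C_i .
\]
The last chord is the \emph{carrier}, and the other active chords are \emph{passive}.
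\item[(R2)] Repeat the following as long as some passive chord has its left endpoint less than the right endpoint of the carrier. Let $(a,b)$ be the carrier and $(c,d)$ the last passive chord. If $a<c<b$, choose one of two moves:
\begin{itemize}
\item \emph{merge}: the carrier becomes $(c,b)$ and the passive chord becomes $(a,d)$;
\item \emph{split}: the carrier becomes $(a,c)$ and the passive chord becomes $(b,d)$.
\end{itemize}
Then, whether or not there was a choice, add $2$ to the last passive chord and move it to the front of the active list.
\item[(R3)] Move the carrier to the end of the parked list.
\end{enumerate}

The \emph{cost} of a split is
\begin{equation}\label{cost}
\sum_{u=c}^{b-1}\big(N_u-(-1)^uh\big).
\end{equation}
Here $N_u$ is the number of passive chords whose left endpoint is at most $u$ and has the parity of $u$, and $h$ is the level the carrier would have if it were parked. Both are computed just before the split. For a run $\rho$, let $\cost(\rho)$ be the total cost of its splits.

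The final parked list is the \emph{output} of $\rho$. Write $\ell$ and $h$ for the values of $\ell(C)$ and the level at a chord $C$ of the output. If the output contains a chord that is not flat, put
\begin{equation}\label{psi}
\Psi_\rho=\prod_{\text{flat}}(U_\ell+q^hyU_{\ell-1})\prod_{\text{dual}}(yU_\ell+q^{-h}U_{\ell-1})\prod_{\substack{\text{rising or}\\ \text{falling}}}U_\ell\prod_{\substack{\text{rising, except}\\ \text{the first}}}(q^{-h}+yU_1+q^hy^2).
\end{equation}
If all chords of the output are flat, with values $\ell_1,\dots,\ell_k$, put
\begin{equation}\label{psiflat}
\Psi_\rho=\sum_{j=2}^kU_{\ell_1+\cdots+\ell_{j-1}-1}\,U_{\ell_j-1}\prod_{i>j}R_{\ell_i}.
\end{equation}

For $\lambda=(\lambda_1,\lambda_2,1^r)$ with $\lambda_2\ge1$, define
\begin{equation}\label{run}
\Run_\lambda(\bn;q)=q^{\iota(\bn)}\sum_\rho q^{\cost(\rho)}\,\Psi_\rho\Big|_{y^rU_{\lambda_1-\lambda_2}},
\end{equation}
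where the coefficient is taken in the basis $\{y^rU_d\}$. No subtraction occurs in \eqref{run}. Each term of the expansion is specified by a run, a monomial of $\Psi_\rho$ in $q$, $y$ and the $U$'s, and a sequence \eqref{cg}, and it contributes one power of $q$.

Two cases remain. Let $\Run_{(n)}(\bn;q)$ be $1$ if no shape of $\bn$ has two cells in a column, and $0$ otherwise. If $\lambda_3\ge2$ and $\lambda\not\supseteq(3,3,2)$, then $\lambda_2=2$, so $\lambda'_3\le1$. In that case put
\[
\Run_\lambda(\bn;q)=q^{I(\bn)}\Run_{\lambda'}(\bn';q^{-1}).
\]

\begin{exa}
Let $\bn$ consist of three single cells, of contents $0,1,0$. Then $\iota(\bn)=0$ and $\bC(\bn)=((-1,2),(1,4),(-1,2))$. There are four runs:
\[
\begin{array}{llcc}
\text{choices}&\text{output}&\cost&\Psi_\rho\\ \hline
\text{merge, merge}&(1,2),(7,8),(9,16)&0&0\\
\text{merge, split}&(1,2),(3,7),(10,12)&1&U_1\\
\text{split, merge}&(-1,1),(5,6),(6,10)&1&U_1\\
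\text{split, split}&(-1,1),(4,5),(8,10)&2&y
\end{array}
\]
They give $G_{\bn}=s_3+2q\,s_{21}+q^2s_{111}$.
\end{exa}

In the rest of this section we express $G_{\bn}^\sharp$ in terms of chords. A \emph{cut} of a chord $(\alpha,\beta)$ is an integer $g$ with $\alpha\le g<\beta$. A \emph{state} of a list $\bC=(C_1,\dots,C_k)$ is a choice $\bg$ of one cut $g_i$ on each chord. The \emph{ground state} $\bg^0$ has $g_i=\beta_i-1$ for all $i$.

Let $\delta_u$ be the indicator function of $u\in\mathbb Z$, and put
\[
m_i=\delta_{\alpha_i}+\delta_{\beta_i}-\delta_{g_i}-\delta_{g_i+1}.
\]
The values of $m_i$ at odd integers sum to $\ex(C_i)$, and its values at even integers sum to $-\ex(C_i)$. For odd $d$ put $\phi(d)=\max(0,(d+1)/2)$, so that
\begin{equation}\label{phi}
\phi(d)-\phi(d-2)=\chi(d>0).
\end{equation}
Define the \emph{energy} and the \emph{weight} of a state by
\begin{align}
\E(\bg)&=\sum_{i,j}\ \sum_{u\text{ even},\,v\text{ odd}}m_i(u)\,m_j(v)\,\phi\big(u-v-2\chi(i<j)\big),\label{energy}\\
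\wt(\bg)&=\prod_ix^{g_i+1-\lceil\alpha_i/2\rceil-\lceil\beta_i/2\rceil}\,y^{\chi(g_i\text{ even})},\notag
\end{align}
and put
\[
Z(\bC)=\sum_{\bg}q^{\E(\bg)-\E(\bg^0)}\wt(\bg).
\]
The weight depends only on the multiset of endpoints and the multiset of cuts. We call $\bC$ \emph{balanced} if its total excess is $0$.

\begin{lem}\label{local}
Let $\bC$ be balanced, let $\alpha_i<u<\beta_i$, and put $M_j(u)=\sum_{t\ge0}m_j(u-2t)$. Lowering $g_i$ from $u$ to $u-1$ increases $\E$ by
\[
(-1)^u\chi(\alpha_i\text{ even})+\sum_{j<i}M_j(u)+\sum_{j>i}M_j(u-2).
\]
\end{lem}

\begin{proof}
The function $m_i$ increases by $\delta_{u+1}-\delta_{u-1}$. This is supported on one parity, so the change in $\E$ is linear.

Suppose $u$ is odd. By \eqref{phi}, the change is $\sum_{j\le i}M_j(u)+\sum_{j>i}M_j(u-2)$. The term $j=i$ equals $\chi(\alpha_i\text{ odd})-1$.

Suppose $u$ is even. The change is minus the sum of the $m_j(t)$ over all $j$ and all even $t\ge u+2\chi(j<i)$. The sum over all $j$ and all even $t$ is zero, since $\bC$ is balanced. Hence the change is $\sum_{j<i}M_j(u)+\sum_{j\ge i}M_j(u-2)$. The term $j=i$ equals $\chi(\alpha_i\text{ even})$.
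\end{proof}

\begin{lem}\label{sep}
Let $\bC$ be balanced, with $\beta_i\le\alpha_{i+1}$ for all $i$. Then
\begin{equation}\label{sepE}
\E(\bg)-\E(\bg^0)=\sum_ih_i\big(\chi(g_i\text{ even})-\chi(\beta_i\text{ odd})\big).
\end{equation}
Consequently $Z(\bC)$ is a product with one factor for each chord:
\[
\begin{array}{cccc}
\text{flat}&\text{rising}&\text{falling}&\text{dual}\\ \hline
U_\ell+q^hyU_{\ell-1}&(q^{-h}x^{-1}+y)U_\ell&(x+q^hy)U_\ell&yU_\ell+q^{-h}U_{\ell-1}
\end{array}
\]
\end{lem}

\begin{proof}
In Lemma \ref{local} we have $M_j(u)=-(-1)^u\ex(C_j)$ for $j<i$, and $M_j(u-2)=0$ for $j>i$. So lowering $g_i$ from $u$ increases the energy by $-(-1)^uh_i$, which proves \eqref{sepE}. The table results from summing the weights of the odd cuts and of the even cuts of a single chord.
\end{proof}

\begin{prop}\label{model}
If $\bn$ is degenerate, then $G_{\bn}^\sharp=0$. Otherwise $\bC(\bn)$ is balanced and
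\[
G_{\bn}^\sharp=q^{\iota(\bn)}Z(\bC(\bn)).
\]
\end{prop}

\begin{proof}
We use Lemma \ref{super}. A signed row with contents in $[p,p')$ has $1$ on $[p,\xi)$, $\bar1$ on $[\xi,\xi')$ and $2$ on $[\xi',p')$, where $\xi'-\xi\in\{0,1\}$. Put $g=\xi+\xi'-1$. This identifies the fillings of the row with the cuts of the chord $(2p-1,2p')$, and the weight of the cut is the monomial of the filling. Since $\{g,g+1\}=\{2\xi,2\xi'-1\}$, the corresponding function is
\[
m=(\delta_{2p'}-\delta_{2\xi})+(\delta_{2p-1}-\delta_{2\xi'-1}).
\]

We first translate the column condition. Two vertically adjacent entries are allowed exactly when the upper one lies in $\{1,\bar1\}$ and the lower one in $\{\bar1,2\}$. If rows $i$ and $i+1$ of a shape share a column, the shared columns have contents from $p_{i+1}-1$ to $p_i'-1$ in row $i$. The condition is therefore $\xi_i\le p_{i+1}-1$ and $\xi'_{i+1}\ge p_i'+1$, that is,
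\[
g_i<\sigma_{i+1}\quad\text{and}\quad g_{i+1}\ge\tau_i .
\]
If the rows share no column, then $\tau_i<\sigma_{i+1}$ and these inequalities hold automatically.

Thus signed tableaux correspond to the states of the pairs \eqref{chords}. There are none if $\bn$ is degenerate, and otherwise $T_0$ corresponds to the ground state. The chords \eqref{chords} of a shape have the same multiset of endpoints as the chords $(\sigma_i,\tau_i)$ of its rows. Hence they form a balanced list, and they give the same weight and the same sum $\sum m_i$.

Now take a row of $\nu^{(i)}$ and a row of $\nu^{(j)}$ with $i\ne j$, marking the data of the second with tildes. Put $\theta=\chi(i<j)$. By \eqref{invcond}, the inversions $(u,v)$ with $u$ in the first row and $v$ in the second are counted by the integers in
\[
[\xi+1-\theta,\ p'+1-\theta)\cap[\tilde p,\tilde\xi').
\]
For $A\le B$ and $C\le D$ we have
\[
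|[A,B)\cap[C,D)|=(B-C)_+-(B-D)_+-(A-C)_++(A-D)_+ ,
\]
where $z_+=\max(z,0)$. So this number is $\sum m(u)\tilde m(v)\phi(u-v-2\theta)$, summed over even $u$ and odd $v$. By bilinearity, the terms of \eqref{energy} that involve two different shapes add up to $\inv(T)$.

The remaining terms are the energies of the individual shapes. The chords of one shape satisfy the hypothesis of Lemma \ref{sep}. For them $\{\beta_j,\alpha_{j+1}\}=\{\tau_j,\sigma_{j+1}\}$, so for $i>1$
\[
\sum_{j<i}\ex(C_j)=\chi(\beta_{i-1}\text{ odd})=\chi(\alpha_i\text{ even}).
\]
Since $\alpha_1$ is odd, all their levels are $0$. By \eqref{sepE} the energy of a single shape does not depend on the state. Hence $\E(\bg)-\E(\bg^0)=\inv(T)-\inv(T_0)$.
\end{proof}

\section{The proof}

\begin{thm}\label{main}
Let $\lambda\vdash n$ be a partition that does not contain $(3,3,2)$. For every tuple $\bn$ of skew shapes with $n$ cells,
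\begin{equation}\label{mainllt}
\langle G_{\bn}(X;q),s_\lambda\rangle=\Run_\lambda(\bn;q).
\end{equation}
In particular, for $1\le k\le n$ and with $\pi$ and $S$ as in \eqref{delta},
\begin{equation}\label{maindelta}
\langle\Delta'_{e_{k-1}}e_n,s_\lambda\rangle=\sum_\pi\sum_St^{\operatorname{area}(\pi)-\sum_{i\in S}a_i}\Run_\lambda(\bn(\pi);q),
\end{equation}
and for every $\mu\vdash n$,
\begin{equation}\label{mainkostka}
\widetilde K_{\lambda,\mu}(q,t)=\sum_D\Big(\prod_{u\in D}q^{-a(u)}t^{l(u)+1}\Big)\Run_\lambda(\bn(\mu,D);q).
\end{equation}
\end{thm}

Formulas \eqref{maindelta} and \eqref{mainkostka} follow from \eqref{mainllt} by \eqref{delta} and Lemma \ref{llt}. The coefficient of $s_{(n)}$ in $G_{\bn}$ is the coefficient of $x_1^n$, which settles $\lambda=(n)$. By Lemma \ref{conj}, it remains to treat $\lambda=(\lambda_1,\lambda_2,1^r)$ with $\lambda_2\ge1$. By Lemma \ref{hook} and Proposition \ref{model}, we may assume that $\bn$ is not degenerate.

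We show that the steps of a run come from identities for $Z$, and then that each output can be divided by $P$.

\begin{lem}\label{rotate}
We have $Z(C_1,\dots,C_k)=Z(C_k+2,C_1,\dots,C_{k-1})$.
\end{lem}

\begin{proof}
Add $2$ to the cut of $C_k$ as well. This preserves the weight and the ground state. Let $j<k$. In \eqref{energy}, a term with $u$ from $C_k$ and $v$ from $C_j$ has the factor $\phi(u-v)$ before the move and $\phi((u+2)-v-2)$ after it. A term with $u$ from $C_j$ and $v$ from $C_k$ has $\phi(u-v-2)$ before and $\phi(u-(v+2))$ after. The other terms are unaffected, so the energy is preserved.
\end{proof}

Two chords are \emph{nested} if one of the intervals $[\alpha,\beta)$ contains the other. They are \emph{disjoint} if these intervals are disjoint.

\begin{lem}\label{exchange}
Interchanging two consecutive chords of a list does not change $Z$ if they are nested or disjoint. If $a<c<b<d$, then
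\begin{equation}\label{ptolemy}
Z(\dots,(c,d),(a,b),\dots)=Z(\dots,(a,d),(c,b),\dots)+q^{e}Z(\dots,(b,d),(a,c),\dots).
\end{equation}
Here $e=\E(\bg^*)-\E(\bg^0)$ is computed in the list on the left, and $\bg^*$ is obtained from its ground state by lowering the cut of $(a,b)$ to $c-1$.
\end{lem}

\begin{proof}
For finitely supported functions on $\mathbb Z$, let $\Omega(m,m')=\sum m(u)m'(v)$, summed over even $u$ and odd $v$ with $u>v$. By \eqref{phi}, the energy is a function of $\sum_im_i$, minus $\sum_{i<j}\Omega(m_i,m_j)$.

Let $C=(\alpha,\beta)$ be followed directly by $C'=(\alpha',\beta')$, with cuts $g,g'$ and functions $m,m'$. Then $\E+\Omega(m,m')$ depends on these two chords only through $m+m'$. Hence it depends only on the multiset of their four endpoints and on the unordered pair $\{g,g'\}$.

The set $\{g,g+1\}$ has one even and one odd element. We use three comparisons:
\begin{itemize}
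\item its even element exceeds an odd number $v$ exactly when $v\le g$;
\item an even number $u$ exceeds the odd element of $\{g',g'+1\}$ exactly when $u>g'$;
\item the even element of $\{g,g+1\}$ exceeds the odd element of $\{g',g'+1\}$ exactly when $g>g'$, or $g=g'$ is odd.
\end{itemize}
Thus, up to a constant independent of the cuts, $\Omega(m,m')$ equals
\begin{multline*}
-\#\{\text{odd endpoints of }C'\text{ that are}\le g\}+\#\{\text{even endpoints of }C\text{ that are}\le g'\}\\
+\chi(g>g')+\chi(g=g'\text{ is odd}).
\end{multline*}
Let $N(g)$ count the four endpoints that are at most $g$, with multiplicity, and let $V(g)$ count the even ones among them. Since $\alpha\le g<\beta$, the first count above is $N(g)-V(g)-\chi(\alpha\text{ odd})$. Likewise the second is $V(g')-\chi(\alpha'\text{ even})$. Therefore, up to a constant independent of the state,
\begin{equation}\label{eta}
\E=\eta(g,g')+\E',\qquad \eta(g,g')=N(g)-\chi(g>g').
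\end{equation}
Here $\E'$ is symmetric in $g$ and $g'$, and it does not depend on how the four endpoints are joined into $C$ and $C'$. The same is true of the weight.

Let $W\{g,g'\}$ be the sum of $q^{\E'}\wt$ over the cuts of all the other chords, and put
\[
L(C,C')=\sum_{g,g'}q^{\eta(g,g')}W\{g,g'\}.
\]
Then $Z=q^{-z}L(C,C')$, where $z$ is the value of $\eta+\E'$ at the ground state.

Sort the four endpoints as $t_1\le t_2\le t_3\le t_4$ and put $I_i=[t_i,t_{i+1})$, so that $N=i$ on $I_i$. We identify a chord with its set of cuts. For $i<j$ let $W_{ij}$ be the sum of $W\{g,g'\}$ over $g\in I_i$, $g'\in I_j$. Let $W_{22}$ be the sum of $q^{-\chi(g>g')}W\{g,g'\}$ over $g,g'\in I_2$. With $O=I_1\cup I_2\cup I_3$, formula \eqref{eta} gives
\begin{align*}
L(O,I_2)=L(I_2,O)&=qW_{12}+q^2W_{22}+q^2W_{23},\\
L(I_3,I_1)=q\,L(I_1,I_3)&=q^2W_{13},\\
L(I_2\cup I_3,\ I_1\cup I_2)&=qW_{12}+q^2W_{22}+q^2W_{23}+q^2W_{13}.
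\end{align*}

In the first and third lines the ground cuts are $\{t_3-1,t_4-1\}$ and they have $\eta=2$, so all these lists have the same $z$. This proves the claim for nested chords. In the second line the two values of $z$ differ by $1$, which proves the claim for disjoint chords.

Finally, the third line equals $L(O,I_2)+L(I_3,I_1)$. The ground state of $(I_3,I_1)$ has the cuts $t_4-1$ and $t_2-1$, which are the cuts of $\bg^*$. This proves \eqref{ptolemy}.
\end{proof}

\begin{lem}\label{runs}
There are finitely many runs. Every output $\bC_\rho$ is balanced and satisfies $\beta_i\le\alpha_{i+1}$ for all $i$, and
\begin{equation}\label{sumruns}
Z(\bC(\bn))=\sum_\rho q^{\cost(\rho)}Z(\bC_\rho).
\end{equation}
\end{lem}

\begin{proof}
Consider the \emph{full list}, made of the parked chords followed by the active ones. It stays balanced, because no step changes the number of chords or the number of odd endpoints.

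The following two properties hold whenever there is a carrier $(a,b)$:
\begin{align}
&\text{every passive chord $(\alpha,\beta)$ has $\lceil\beta/2\rceil>\lceil b/2\rceil$;}\label{inv1}\\
&\text{every parked endpoint is at most every active endpoint.}\label{inv2}
\end{align}
Property \eqref{inv1} is established by (R1). It is preserved in (R2), where $b$ does not increase and the right endpoints of passive chords do not decrease. Property \eqref{inv2} is preserved by (R3), since (R2) has ended. It is preserved by the other steps, which only rearrange or increase active endpoints. It also shows that the output satisfies $\beta_i\le\alpha_{i+1}$.

By \eqref{inv1} we have $d>b$ in (R2). So either $a<c<b<d$, or the carrier and the last passive chord are nested or disjoint. After a merge they are nested, and after a split they are disjoint.

Next we prove finiteness. A split decreases $\sum(\beta_i-\alpha_i)$. A merge preserves this sum and increases $\sum(\beta_i-\alpha_i)^2$ by $2(c-a)(d-b)$. So the number of choices in a run is bounded. Between choices the carrier is fixed and the passive chords move to the right in turn, so (R2) ends.

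It remains to follow $Z$ of the full list. By Lemma \ref{rotate}, we may add $2$ to the last chord and move it to the very front. By \eqref{inv2} and Lemma \ref{exchange}, we may then move it past the parked chords. Step (R1) is a sequence of such moves. The final move in (R2) is one such move, preceded by an interchange with the carrier. Step (R3) moves the carrier past chords disjoint from it. None of these changes $Z$.

At a choice we apply \eqref{ptolemy}. To find $e$, lower the cut of the carrier through $u=b-1,\dots,c$ and use Lemma \ref{local}. The carrier is last in the full list. By \eqref{inv2}, a parked chord $C_j$ has $M_j(u)=-(-1)^u\ex(C_j)$. A passive chord in its ground state has $m_j=\delta_{\alpha_j}-\delta_{\beta_j-1}$ with $\beta_j-1\ge b>u$, so
\[
M_j(u)=\chi(\alpha_j\le u,\ \alpha_j\equiv u\bmod 2).
\]
The step at $u$ therefore increases the energy by $N_u-(-1)^uh$. Hence $e$ is the cost \eqref{cost}, and \eqref{sumruns} follows.
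\end{proof}

The terms of \eqref{sumruns} are positive, but so far nothing says that they are individually divisible by $P$. This is the purpose of the choice of carrier in (R1).

\begin{lem}\label{first}
If an output contains a chord that is not flat, then the first such chord is rising.
\end{lem}

\begin{proof}
Give an endpoint $t$ of the $i$th active chord the \emph{key} $(\lceil t/2\rceil,i)$, and order keys lexicographically. Adding $2$ to the last chord of a list and moving it to the front does not change the relative order of the keys. We claim that the following holds until a chord that is not flat has been parked.
\begin{itemize}
\item[($*$)] For each even left endpoint of an active chord, some active rising chord has a right endpoint with a smaller key.
\end{itemize}

At the start, suppose $\alpha_i$ is even. Take the largest $j<i$ such that $C_j$ comes from the same shape and $\alpha_j$ is odd. It exists because the first chord of a shape has an odd left endpoint. Then $\alpha_{j+1}$ is even, so $\beta_j$ is odd and $C_j$ is rising. As $\beta_j\le\alpha_i$ and $j<i$, property ($*$) holds. It is preserved by (R1), and by parking a flat chord.

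Suppose that ($*$) holds while there is a carrier $(a,b)$. By \eqref{inv1}, the key of $b$ is the least among the right endpoints. The key of $a$ is at most that of $b$, so $a$ is odd by ($*$). Moreover, an even left endpoint $\alpha$ of a passive chord has a larger key than $b$. Since the carrier is last, this means
\begin{equation}\label{far}
\lceil\alpha/2\rceil>\lceil b/2\rceil .
\end{equation}
In particular $\alpha>b$, so $c$ is odd whenever a choice is made.

Consider one pass through (R2) without a split. A merge only interchanges the odd left endpoints $a$ and $c$, so it changes no type, no right endpoint and no even left endpoint. The final move preserves the order of the keys of the passive chords. It also preserves \eqref{far}. So ($*$) persists.

After a split, the new carrier $(a,c)$ is rising and $c<b$. By \eqref{far}, its right endpoint has a smaller key than each of the old even left endpoints. The only possible new one is $b+2$, for which the same is true. So ($*$) persists in this case as well.

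Thus the first parked chord that is not flat is a carrier with $a$ odd, and it is rising.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We evaluate each term of \eqref{sumruns} by Lemma \ref{sep}.

Suppose first that the output of $\rho$ is not entirely flat. The partial sums of the excess form a walk from $0$ to $0$. A rising chord of level $h$ is a step from $h$ to $h+1$, and a falling chord of level $h$ is a step from $h+1$ to $h$. So at each level there are as many rising chords as falling ones, and we may pair them. Apart from the factors $U_\ell$, a pair at level $h$ contributes
\[
(q^{-h}x^{-1}+y)(x+q^hy)=q^{-h}+yU_1+q^hy^2 .
\]
By Lemma \ref{first}, there is a rising chord, and the first one has level $0$. Its pair contributes exactly $P$. Comparing with \eqref{psi}, we get $Z(\bC_\rho)=P\,\Psi_\rho$.

Suppose next that the output is entirely flat. All levels are then $0$, so $Z(\bC_\rho)=R_{\ell_1}\cdots R_{\ell_k}$. The Clebsch--Gordan rule gives
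\[
R_lR_{l'}=R_{l+l'}+P\,U_{l-1}U_{l'-1}.
\]
Applying this from left to right and comparing with \eqref{psiflat}, we get $Z(\bC_\rho)=R_{\ell_1+\cdots+\ell_k}+P\,\Psi_\rho$.

By Proposition \ref{model} and Lemma \ref{runs}, it follows that
\[
G_{\bn}^\sharp=P\,q^{\iota(\bn)}\sum_\rho q^{\cost(\rho)}\Psi_\rho+\big(\text{a linear combination of the }R_l\big).
\]
On the other hand, Lemma \ref{hook} gives
\[
G_{\bn}^\sharp=\langle G_{\bn},s_{(n)}\rangle R_n+P\sum_{\substack{\lambda=(\lambda_1,\lambda_2,1^r)\vdash n\\ \lambda_2\ge1}}\langle G_{\bn},s_\lambda\rangle\,y^rU_{\lambda_1-\lambda_2}.
\]
For fixed $n$, the pair $(r,\lambda_1-\lambda_2)$ determines $\lambda$. By the linear independence in Lemma \ref{hook}, we may equate the coefficients of $Py^rU_{\lambda_1-\lambda_2}$ in the two expressions. The result is \eqref{mainllt}.
\end{proof}

\end{document}
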